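\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title{On pseudo-Riemannian metrics with constant scalar invariants and no homogeneous counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian metric whose scalar curvature invariants are all constant is locally homogeneous. For indefinite metrics this is false, but one may still expect the constants to be the invariants of some locally homogeneous metric. We show that this weaker statement fails in every signature $(p,q)$ with $p,q\ge2$, even if the homogeneous metric may have any dimension and signature. The examples are explicit and include Einstein and Ricci-flat metrics.
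\end{abstract}

\section{Introduction and main result}

The problem of recognising a homogeneous space from its curvature goes back to \'E.~Cartan and I.~M.~Singer \cite{Singer}. The most accessible data for this purpose are scalar invariants, since they can be computed without choosing a frame.

\begin{definition}
A scalar invariant of a pseudo-Riemannian metric $g$ is a complete contraction of a tensor product $\nabla^{k_1}R\otimes\dots\otimes\nabla^{k_s}R$, where $R$ is the curvature tensor, $s\ge1$ and $k_i\ge0$. We call $g$ a CSI metric if all its scalar invariants are constant. A homogeneous counterpart of a CSI metric is a locally homogeneous metric, of any dimension and signature, on which every scalar invariant takes the same value.
\end{definition}

\noindent{\bf Problem.} Does every CSI metric have a homogeneous counterpart?

\medskip

For Riemannian metrics the answer is positive. By a theorem of F.~Pr\"ufer, F.~Tricerri and L.~Vanhecke \cite{PTV} (see also \cite{CO}), a Riemannian CSI metric is itself locally homogeneous. This is no longer true in indefinite signature, where all the invariants of an inhomogeneous metric may vanish \cite{PPCM, Hervik}. Such a metric, however, has the flat space as a counterpart, so the Problem asks whether the theorem survives at the level of invariants.

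Lorentzian CSI metrics were studied by A.~Coley, S.~Hervik and N.~Pelavas \cite{CHP, CHP3, CHP4}, who proved in particular that in dimension three a homogeneous counterpart always exists \cite{CHP3}. S.~Hervik and D.~McNutt \cite{HM} studied the homogeneous Kundt metrics that serve as counterparts in higher dimensions. In other signatures, families of CSI metrics can be found in \cite{CM, HHY}, but we know of no previous answer to the Problem for metrics of index at least two.

We show that for all these signatures the answer is negative.

\begin{theorem}\label{main}
For all $p,q\ge2$ there is a CSI metric of signature $(p,q)$ that has no homogeneous counterpart. It can be chosen Einstein with non-zero scalar curvature if $p,q\ge3$ and $p+q\ne7$, and Ricci-flat if $p,q\ge8$.
\end{theorem}

The simplest example is the following metric on $\R^4$:
\begin{equation}\label{example}
g=2\,du^1dv_1+2\,du^2dv_2+(2v_1^2+v_2^2)(du^1)^2+(v_1^2+2v_2^2)(du^2)^2.
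\end{equation}
It is not exceptional: we describe a vector space of CSI metrics of signature $(n,n)$, almost all of which have no counterpart (Theorem \ref{generic}). The construction needs a totally null $2$-plane, and we make no claim about the Lorentzian case.

Section \ref{basics} contains two standard facts about natural tensors, and Section \ref{walker} introduces our metrics. That they are CSI is easy to see. The main point is to find a relation between scalar invariants that homogeneity implies and constancy does not. This relation is formula \eqref{test}. The proof takes three steps: we remove the dependence on the dimension in Section \ref{reduction}, derive \eqref{test} in Section \ref{obstruction}, and show in Section \ref{failure} that our metrics violate it. The Einstein equation is solved in the Appendix.

\section{Some basic facts about scalar invariants:\\ natural tensors and Singer's condition}\label{basics}

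We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, and identify tensors of different types by means of $g$. A skew-symmetric operator $B$ acts on tensors as a derivation,
$$
(B\cdot T)(Y_1,\dots,Y_s)=-\sum_r T(Y_1,\dots,BY_r,\dots,Y_s).
$$
In this notation the Ricci identity reads
\begin{equation}\label{ricciid}
\nabla^2_{X,Y}T-\nabla^2_{Y,X}T=R(X,Y)\cdot T .
\end{equation}

By a {\it natural tensor} we mean a linear combination, with constant coefficients, of partial contractions of tensor products of $R,\nabla R,\nabla^2R,\dots$, with indices in any order. The metric is used to contract indices but is not allowed as a separate factor. One formula thus defines a natural tensor on manifolds of all dimensions, and a natural scalar is a linear combination of scalar invariants whose coefficients do not depend on the dimension. Products, contractions and covariant derivatives of natural tensors are natural. A natural tensor is {\it of first order} if its formula involves only $R$ and $\nabla R$.

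\begin{lemma}\label{spectra}
Let two CSI metrics have the same scalar invariants, and let $L$ be a natural endomorphism of a tensor bundle. Then the non-zero eigenvalues of $L$ and their algebraic multiplicities are the same at all points of both manifolds.
\end{lemma}

\begin{proof}
They are determined by the natural scalars $\tr L^k$, $k\ge1$.
\end{proof}

We need only the following consequence of homogeneity, which goes back to \cite{Singer}.

\begin{lemma}\label{singer}
Let $(M,g)$ be locally homogeneous and $x\in M$. There is a linear map $T_xM\to\so(T_xM)$, $X\mapsto B_X$, such that $\nabla_XT=B_X\cdot T$ at $x$ for every natural tensor $T$ of first order.
\end{lemma}

\begin{proof}
Take a curve through $x$ with velocity $X$ and transport the pair $(R,\nabla R)$ along it to $x$. We obtain a smooth curve lying in one orbit of $\mathrm O(T_xM)$. Its velocity is tangent to this orbit, so $\nabla_XR=B_X\cdot R$ and $\nabla_X\nabla R=B_X\cdot\nabla R$ for some $B_X\in\so(T_xM)$. We choose $B_X$ for the vectors of a basis and extend by linearity. The statement follows, because $\nabla_X$ and $B_X$ both satisfy the Leibniz rule and commute with contractions.
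\end{proof}

This proof uses only that $(R,\nabla R)$ has the same algebraic type at all points, that is, that $g$ is curvature homogeneous up to order one. Hence Theorems \ref{main} and \ref{generic} remain true if we admit all CSI metrics of this kind as counterparts.

\section{Quadratic Walker metrics and their curvature}\label{walker}

Let $u^1,\dots,u^n,v_1,\dots,v_n$ be coordinates on $\R^{2n}$, $n\ge2$, and write $\partial_i=\partial/\partial u^i$, $\partial^i=\partial/\partial v_i$. We sum over repeated upper and lower indices unless otherwise stated. To a real tensor $A=(A^{kl}_{ij})$, symmetric in $i,j$ and in $k,l$, we assign the metric
\begin{equation}\label{gA}
g_A=2\,du^idv_i+H_{ij}\,du^idu^j,\qquad H_{ij}=A^{kl}_{ij}v_kv_l,
\end{equation}
of signature $(n,n)$. Thus $g_A(\partial_i,\partial^j)=\delta_i^j$, $g_A(\partial_i,\partial_j)=H_{ij}$ and $g_A(\partial^i,\partial^j)=0$.

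The ingredients of \eqref{gA} are well known. It is a Walker metric \cite{Walker}, and Walker metrics quadratic in the fibre coordinates occur as modified Riemannian extensions in \cite{CGGV}. Adding a quadratic term to a constant metric is a standard way to prescribe the curvature at a point (see, for instance, \cite{BT}). The next statement is an instance of the boost argument used in \cite{CHP, Hervik, HHY}.

\begin{proposition}\label{csi}
For every $A$ the metric $g_A$ is CSI. So is its product with a metric of constant curvature.
\end{proposition}

\begin{proof}
The translations in $u$ and the maps $\varphi_t(u,v)=(t^{-1}u,tv)$, $t\ne0$, are isometries of $g_A$. Hence a scalar invariant $I$ depends only on $v$ and satisfies $I(tv)=I(v)$. Letting $t\to0$, we get $I(v)=I(0)$. On the product, $I$ does not depend on the point of the second factor, and the same argument applies.
\end{proof}

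Put $\Gamma^k_{ij}=\frac12\partial^kH_{ij}=A^{kl}_{ij}v_l$. The Koszul formula gives
\begin{equation}\label{connection}
\nabla_{\partial^k}\partial^l=0,\qquad
\nabla_{\partial_i}\partial^k=\nabla_{\partial^k}\partial_i=\Gamma^k_{ij}\partial^j,\qquad
\nabla_{\partial_i}\partial_j=-\Gamma^k_{ij}\bigl(\partial_k-H_{kl}\partial^l\bigr).
\end{equation}
These coefficients vanish at the origin and do not depend on $u$. Therefore at the origin
\begin{equation}\label{curv0}
R(\partial_i,\partial_j)=0,\qquad R(\partial^k,\partial^l)=0,
\end{equation}
and the operators $R^l_i=R(\partial^l,\partial_i)$ act by
\begin{equation}\label{curv1}
R^l_i\,\partial^k=A^{kl}_{ij}\partial^j,\qquad R^l_i\,\partial_j=-A^{kl}_{ij}\partial_k .
\end{equation}

We shall use two $n\times n$ matrices,
$$
\rho^l_i=A^{kl}_{ik},\qquad \sigma^l_m=A^{kl}_{ij}A^{ij}_{km},
$$
and the generator $J\in\so(T_0\R^{2n})$ of the boosts, given by $J\partial^k=\partial^k$ and $J\partial_j=-\partial_j$. From \eqref{curv0} and \eqref{curv1} we obtain
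\begin{equation}\label{traces}
J\cdot R=0,\qquad \tr J^2=2n,\qquad \tr (R^l_iJ)=2\rho^l_i,\qquad \tr(R^l_iR^i_m)=2\sigma^l_m .
\end{equation}

Finally, define an operator $K_A$ on $\so(T_0\R^{2n})$ by
\begin{equation}\label{KA}
\tr\bigl(K_A(B)B'\bigr)=\langle B\cdot R,\,B'\cdot R\rangle ,
\end{equation}
where $\langle\ ,\ \rangle$ denotes the full contraction of two tensors. Clearly $K_A(J)=0$.

\begin{definition}
The tensor $A$ is called regular if
\begin{enumerate}
\item[\rm(R1)] $\det\sigma\ne0$;
\item[\rm(R2)] zero is a simple root of the characteristic polynomial of $K_A$;
\item[\rm(R3)] $\det(n\sigma-\rho^2)\ne0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{generic}
If $A$ is regular, then $g_A$ has no homogeneous counterpart. For every $n\ge2$ the regular tensors form the complement of a proper algebraic subset.
\end{theorem}

Some condition on $A$ is necessary. If the stabiliser of $A$ in $\mathrm{GL}(n,\R)$ has an open orbit in the space of the variables $v$, then $g_A$ is locally homogeneous on an open set, and this set is a counterpart.

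\section{Step one. Reduction to a subbundle of rank $2n$}\label{reduction}

Consider the natural self-adjoint operator $C$ given by $C^a_b=R^{acde}R_{bcde}$. For $g_A$, formulas \eqref{curv0} and \eqref{curv1} show that at the origin
\begin{equation}\label{C}
C\partial^l=2\sigma^l_m\partial^m,\qquad C\partial_m=2\sigma^l_m\partial_l .
\end{equation}

In this section and the next, $A$ is a fixed regular tensor and $\Lambda\subset\mathbb C$ is the spectrum of $2\sigma$. By (R1), $0\notin\Lambda$. We also fix a metric $g_0$ of constant curvature $\kappa$ and dimension $m\ge0$, whose operator $C=2(m-1)\kappa^2\,\Id$ has no eigenvalue in $\Lambda$. For example, $g_0$ may be flat or absent. We compare two metrics:
\begin{itemize}
\item the product $g_A\times g_0$;
\item an arbitrary CSI metric $\tilde g$ with the same scalar invariants.
\end{itemize}
Every construction below is applied to both, using the same formula.

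Let $N$ be larger than the squares of both dimensions. Choose a real polynomial $f$ such that $f$ is divisible by $t^N$, $f-1$ is divisible by $(t-\lambda)^N$ for each $\lambda\in\Lambda$, and $f$ is divisible by $(t-\mu)^N$ if $\mu$ is an eigenvalue of $C$ for $g_0$. Then
$$
\pi=f(C)
$$
is a natural tensor. By Lemma \ref{spectra}, on both manifolds $\pi$ is the projector onto the sum $D$ of the generalised eigenspaces of $C$ with eigenvalues in $\Lambda$, and $D$ is a subbundle of rank $2n$. Since $\pi$ is self-adjoint, the metric is non-degenerate on $D$.

We identify tensors on $D$ with tensors that are unchanged when $\pi$ is inserted into each argument. The metric of $D$ is the natural tensor $\pi$. Consequently, we can use the identity operators of $D$ and $\so(D)$, take adjoints and contract indices in $D$ without leaving the class of natural tensors.

Let $R_D$ be the restriction of $R$ to $D$ in all four arguments. For a natural tensor $T$ on $D$, let $\nabla^DT$ be the restriction of $\nabla T$ to $D$ in all arguments. Both $R_D$ and $\nabla^DT$ are natural. On the product $g_A\times g_0$ the projector $\pi$ is parallel and $D$ is tangent to the first factor. There $R_D$ and $\nabla^D$ are just the curvature tensor and the covariant derivative of $g_A$.

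\begin{proposition}\label{singerD}
Suppose that $\tilde g$ is locally homogeneous. At each point $x$ there is a linear map $D_x\to\so(D_x)$, $X\mapsto S_X$, such that
\begin{equation}\label{S}
\nabla^D_XT=S_X\cdot T
\end{equation}
for every natural tensor $T$ on $D$ of first order.
\end{proposition}

\begin{proof}
Take $B_X$ from Lemma \ref{singer} and put $S_X=\pi B_X|_{D_x}$. This operator is skew-symmetric. For $X,Y_1,\dots,Y_s\in D_x$ we have
$$
(\nabla_XT)(Y_1,\dots,Y_s)=-\sum_rT(\dots,B_XY_r,\dots)=-\sum_rT(\dots,\pi B_XY_r,\dots),
$$
which is \eqref{S}.
\end{proof}

\section{Step two: a test for homogeneous counterparts}\label{obstruction}

The tensor $S$ in \eqref{S} need not be natural. The idea is that, by (R2), all of it except one $1$-form can be recovered from $R$ and $\nabla R$.

Consider the bundle map
$$
\mathcal L:\so(D)\to\otimes^4D^*,\qquad \mathcal L(B)=B\cdot R_D .
$$
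Let $\mathcal L^*$ be its adjoint with respect to the forms $\tr(BB')$ and $\langle\ ,\ \rangle$, and put $K=\mathcal L^*\mathcal L$. This is a natural self-adjoint endomorphism of $\so(D)$, and at the origin of $g_A$ it equals $K_A$. The bundle $\so(D)$ has the same rank on both manifolds. Hence, by Lemma \ref{spectra}, $K$ has the characteristic polynomial of $K_A$ everywhere. In particular, zero is a simple eigenvalue of $K$.

Choose a real polynomial $h$ such that $t\,h(t)-1$ is divisible by $(t-\mu)^N$ for each non-zero eigenvalue $\mu$ of $K_A$. On both manifolds,
$$
\Pi=h(K)K
$$
is then a self-adjoint projector whose kernel is the line $\ker K$.

We now introduce three natural tensors on $D$. For $X,Z\in D$ put
\begin{align}
\Sigma_X&=h(K)\,\mathcal L^*\bigl(\nabla^D_XR_D\bigr)\ \in\so(D),\label{Sigma}\\
\Xi_X&=\nabla^D_X\Sigma-\Sigma_X\cdot\Sigma\ \in D^*\otimes\so(D),\label{Xi}\\
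g(EX,Z)&=\sum_\alpha\tr\bigl(\Xi_X(e_\alpha)\,R_D(Z,e^\alpha)\bigr).\label{E}
\end{align}
Here $g$ is either of the two metrics, $e_\alpha$ and $e^\alpha$ are $g$-dual bases of $D$, and $R_D(Z,e^\alpha)$ is regarded as an element of $\so(D)$. The last formula defines an endomorphism $E$ of $D$.

\begin{proposition}\label{rankone}
If $\tilde g$ is locally homogeneous, then its operator $E$ has rank at most one. In particular,
\begin{equation}\label{test}
(\tr E)^2=\tr E^2 .
\end{equation}
\end{proposition}

\begin{proof}
We work at one point. By \eqref{S}, $\nabla^D_XR_D=\mathcal L(S_X)$, and so
$$
\Sigma_X=h(K)K(S_X)=\Pi(S_X).
$$
Thus $S_X-\Sigma_X$ lies in the line $\ker K$. If $B_0$ spans this line, we can write $S_X-\Sigma_X=\theta(X)B_0$ with a linear form $\theta$.

The tensor $\Sigma$ is natural of first order, so \eqref{S} applies to it as well. This gives
$$
\Xi_X=S_X\cdot\Sigma-\Sigma_X\cdot\Sigma=\theta(X)\,B_0\cdot\Sigma .
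$$
By \eqref{E}, the operator $E$ vanishes on $\ker\theta$.
\end{proof}

\section{Step three: the quadratic metrics fail the test}\label{failure}

We keep the notation of the two previous sections and compute $E$ for $g_A\times g_0$ or, which is the same, for $g_A$.

\begin{proposition}\label{rankn}
For the metric $g_A$, the operator $E$ has exactly $n$ non-zero eigenvalues, counted with multiplicity. They are the eigenvalues of the matrix $\frac2n(\rho^2-n\sigma)$.
\end{proposition}

\begin{proof}
All tensors are evaluated at the origin. The isometry $\varphi_{-1}$ fixes the origin and has differential $-\Id$, so $\nabla R=0$ there. Hence $\Sigma=0$, and \eqref{Sigma}, \eqref{Xi} reduce to
\begin{equation}\label{Xi0}
\Xi_X(Y)=h(K)\,\mathcal L^*\bigl(\nabla^2_{X,Y}R\bigr).
\end{equation}

The components of $\nabla R$ do not depend on $u$, and the coefficients \eqref{connection} vanish at the origin. Therefore
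\begin{equation}\label{uflat}
\nabla^2_{\partial_i,Y}R=0\quad\mbox{for all } Y .
\end{equation}
It follows that $\Xi_{\partial_i}=0$ and $E\partial_i=0$. Next, \eqref{uflat} and the Ricci identity \eqref{ricciid} give
$$
\nabla^2_{\partial^l,\partial_i}R=R^l_i\cdot R=\mathcal L(R^l_i).
$$
Since $\ker K=\R J$, the operator $\Pi$ is the orthogonal projector along $J$. From \eqref{Xi0} and \eqref{traces} we get
$$
\Xi_{\partial^l}(\partial_i)=\Pi(R^l_i)=R^l_i-\tfrac1n\rho^l_i\,J .
$$

We now put $X=\partial^l$ and $Z=\partial_m$ in \eqref{E}. The terms with $e_\alpha=\partial^i$ contain the factor $R(\partial_m,\partial_i)$, which is zero by \eqref{curv0}. The terms with $e_\alpha=\partial_i$ contain $R(\partial_m,\partial^i)=-R^i_m$. Using \eqref{traces} again, we find
$$
g_A(E\partial^l,\partial_m)=-\tr\Bigl(\bigl(R^l_i-\tfrac1n\rho^l_iJ\bigr)R^i_m\Bigr)=-2\sigma^l_m+\tfrac2n\rho^l_i\rho^i_m .
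$$
Thus $E$ vanishes on the span of $\partial_1,\dots,\partial_n$ and acts on the quotient by the matrix $\frac2n(\rho^2-n\sigma)$. This matrix is invertible by (R3).
\end{proof}

By Lemma \ref{spectra}, the operator $E$ of $\tilde g$ also has $n\ge2$ non-zero eigenvalues. By Proposition \ref{rankone}, $\tilde g$ cannot be locally homogeneous. We have proved the following.

\begin{proposition}\label{product}
Let $A$ be regular, and let $g_0$ be a metric of constant curvature whose operator $C$ has no eigenvalue in common with $2\sigma$. Then neither $g_A$ nor $g_A\times g_0$ has a homogeneous counterpart.
\end{proposition}

It remains to produce regular tensors. We look for them in the family
\begin{equation}\label{abc}
H_{ij}=a\,v_iv_j+b\,\delta_{ij}|v|^2+c\,\delta_{ij}v_i^2,\qquad |v|^2=v_1^2+\dots+v_n^2 .
\end{equation}
The corresponding tensor is
$$
A^{kl}_{ij}=\tfrac a2\bigl(\delta^k_i\delta^l_j+\delta^k_j\delta^l_i\bigr)+b\,\delta_{ij}\delta^{kl}+c\,\Delta^{kl}_{ij},
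$$
where $\Delta^{kl}_{ij}$ equals $1$ if $i=j=k=l$ and $0$ otherwise. It acts on symmetric matrices by $Y\mapsto aY+b(\tr Y)\,\Id+c\operatorname{diag}Y$, where $\operatorname{diag}Y$ is the diagonal part of $Y$. Its eigenvalues are
\begin{equation}\label{eigen}
a,\qquad a+c,\qquad a+c+nb
\end{equation}
on the matrices with zero diagonal, the traceless diagonal matrices and the scalar matrices, respectively.

\begin{lemma}\label{regular}
Suppose that $b$, $c$ and $c+nb$ are non-zero. Suppose also that either $3a+2b+2c\ne0$, or $n\ge3$ and $a\ne0$. Then the tensor $A$ defined by \eqref{abc} is regular.
\end{lemma}

\begin{proof}
The tensor $A$ is invariant under permutations and sign changes of the coordinates. Hence $\rho$ and $\sigma$ are scalar matrices:
\begin{equation}\label{scalar}
\rho=\tfrac1n(\tr A)\,\Id,\qquad \sigma=\tfrac1n(\tr A^2)\,\Id,
\end{equation}
where the traces are taken on the space of symmetric matrices. The eigenvalues \eqref{eigen} are real and not all zero, which gives (R1). By the Cauchy--Schwarz inequality,
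$$
(\tr A)^2\le\tfrac{n(n+1)}2\tr A^2<n^2\tr A^2 ,
$$
which gives (R3).

To prove (R2), consider the isometry $\tau$ of $T_0\R^{2n}$ that interchanges $\partial_i$ and $\partial^i$ for each $i$. The form $(X,Y)=g_A(X,\tau Y)$ is positive definite, and the transpose of $B\in\so(T_0\R^{2n})$ with respect to it is $B^\top=-\tau B\tau$. Since $A^{kl}_{ij}=A^{ij}_{kl}$, the tensor $R$ is $\tau$-invariant. Therefore $B^\top\cdot R=-\tau(B\cdot R)$, and \eqref{KA} becomes
$$
\tr\bigl(K_A(B)B'^\top\bigr)=-(B\cdot R,\,B'\cdot R).
$$
So $K_A$ is symmetric and semidefinite with respect to a Euclidean inner product. In particular, it is diagonalisable and its kernel is the Lie algebra
$$
\mathfrak h=\{B\in\so(T_0\R^{2n})\mid B\cdot R=0\}.
$$
We have to show that $\mathfrak h=\R J$.

Let $\so(T_0\R^{2n})=\mathfrak s_{-2}\oplus\mathfrak s_0\oplus\mathfrak s_2$ be the eigenspace decomposition for $\operatorname{ad}J$, so that $\mathfrak s_0\simeq\gl(n,\R)$. Since $J\in\mathfrak h$, the algebra $\mathfrak h$ is the sum of its intersections with these three subspaces.

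First let $B\in\mathfrak h\cap\mathfrak s_{\pm2}$. Then
$$
[B,R(X,Y)]=R(BX,Y)+R(X,BY).
$$
All curvature operators lie in $\mathfrak s_0$. So the left-hand side is in $\mathfrak s_{\pm2}$, the right-hand side is in $\mathfrak s_0$, and both vanish. In particular, $B$ commutes with each operator $R^i_i$ (no summation). This operator multiplies $\partial^k$ by $\frac a2+\nu\delta_{ik}$, where $\nu=\frac a2+b+c$. Hence $\mathfrak s_{\pm2}$ has a basis, indexed by the pairs $k<l$, on which $\operatorname{ad}R^i_i$ acts with the eigenvalues
$$
\pm(a+\nu\delta_{ik}+\nu\delta_{il}).
$$
For $i=k$ this is $\pm\frac12(3a+2b+2c)$, and for $i\ne k,l$ it is $\pm a$. By assumption, for each pair $k<l$ one of these eigenvalues is non-zero. Thus $B=0$.

Now let $B\in\mathfrak h\cap\mathfrak s_0$, and let $P$ be its matrix on the span of $\partial^1,\dots,\partial^n$. Then $A$ commutes with the map $Y\mapsto PY+YP^\top$. The three numbers \eqref{eigen} are distinct, so this map preserves the scalar matrices and the diagonal matrices. The first property says that $P$ is the sum of a scalar matrix and a skew-symmetric matrix $P_0$. The second says that $[P_0,Y]$ is diagonal for every diagonal $Y$, whence $P_0=0$. Thus $B\in\R J$.
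\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The first statement is contained in Proposition \ref{product}. Each of the conditions (R1)--(R3) means that a certain polynomial in $A$ does not vanish. For (R2) this is the coefficient of $t$ in the characteristic polynomial of $K_A$. By Lemma \ref{regular}, all three conditions hold for $(a,b,c)=(0,1,1)$.
\end{proof}

For $n=2$ and $(a,b,c)=(0,1,1)$ we obtain the metric \eqref{example}. Here $\rho=2\,\Id$ and $\sigma=5\,\Id$, so $E$ has the eigenvalues $0,0,-6,-6$, and the two sides of \eqref{test} equal $144$ and $72$. By Propositions \ref{csi} and \ref{product}, the product of \eqref{example} with a flat metric of signature $(p-2,q-2)$ is CSI and has no homogeneous counterpart. This proves the first statement of Theorem \ref{main}.

\section{Appendix: The case of Einstein metrics}

Since $\det g_A$ is constant, the Ricci tensor is expressed through the Christoffel symbols $\gamma^c_{ab}$ by $\Ric_{ab}=\partial_c\gamma^c_{ab}-\gamma^c_{ad}\gamma^d_{bc}$. Substituting \eqref{connection}, we get
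\begin{gather*}
\Ric(\partial^k,\partial^l)=0,\qquad \Ric(\partial_i,\partial^k)=\rho^k_i,\\
\Ric(\partial_i,\partial_j)=\partial^l\bigl(\Gamma^k_{ij}H_{kl}\bigr)-2\,\Gamma^k_{il}\Gamma^l_{jk}.
\end{gather*}
For the family \eqref{abc} we have $\rho=\lambda\,\Id$ with
$$
\lambda=\tfrac{n+1}2\,a+b+c .
$$
Then $\partial^lH_{kl}=2\lambda v_k$, and so $\partial^l(\Gamma^k_{ij}H_{kl})=A^{kl}_{ij}H_{kl}+2\lambda H_{ij}$. The equation $\Ric=\lambda g_A$ is therefore equivalent to
\begin{equation}\label{einstein}
2\,\Gamma^k_{il}\Gamma^l_{jk}-A^{kl}_{ij}H_{kl}=\lambda H_{ij}.
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of column vectors, and regard $v$ as a column. For fixed $i$, the matrix with entry $2\Gamma^k_{il}$ in row $k$ and column $l$ is
$$
M_i=a\,e_iv^\top+a\,v_i\,\Id+2b\,ve_i^\top+2c\,v_i\,e_ie_i^\top .
$$
The first term of \eqref{einstein} is $\frac12\tr(M_iM_j)$. Multiplying out, we obtain
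\begin{align*}
2\,\Gamma^k_{il}\Gamma^l_{jk}&=\bigl(\tfrac{n+3}2a^2+2ab+2ac+2b^2\bigr)v_iv_j+2ab\,\delta_{ij}|v|^2+\bigl(2ac+4bc+2c^2\bigr)\delta_{ij}v_i^2,\\
A^{kl}_{ij}H_{kl}&=a^2\,v_iv_j+\bigl(2ab+nb^2+2bc\bigr)\delta_{ij}|v|^2+\bigl(2ac+c^2\bigr)\delta_{ij}v_i^2 .
\end{align*}
Comparing the three coefficients, we see that \eqref{einstein} holds if
$$
a(b+c)+2b^2=0,\qquad \lambda=-nb-2c,\qquad \lambda=4b+c .
$$
These equations are satisfied by
\begin{equation}\label{solution}
a=-\frac{18}{n+1},\qquad b=-3,\qquad c=n+4,\qquad \lambda=n-8 .
\end{equation}
For $n\ge3$ the numbers $a$, $b$, $c$ and $c+nb=4-2n$ are non-zero, so Lemma \ref{regular} applies. Together with Theorem \ref{generic}, this gives the following.

\begin{proposition}
For every $n\ge3$, formulas \eqref{gA}, \eqref{abc} and \eqref{solution} define a CSI metric of signature $(n,n)$ that satisfies $\Ric=(n-8)\,g_A$ and has no homogeneous counterpart.
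\end{proposition}

For $n=8$ this metric is Ricci-flat. By Proposition \ref{product}, its products with flat metrics give the Ricci-flat examples of Theorem \ref{main} for all $p,q\ge8$.

Finally, let $p,q\ge3$ and $m=p+q-6\ne1$. We take $n=3$, so that $\lambda=-5$. If $m=0$, the metric $g_A$ is the required example. If $m\ge2$, let $g_0$ be a metric of signature $(p-3,q-3)$ and constant curvature $\kappa=-5/(m-1)$. Then $g_A\times g_0$ is an Einstein CSI metric of signature $(p,q)$.

The eigenvalues \eqref{eigen} are now $-\frac92$, $\frac52$ and $-\frac{13}2$, with multiplicities $3$, $2$ and $1$. Hence $\tr A^2=\frac{231}2$, and $2\sigma=77\,\Id$ by \eqref{scalar}. For $g_0$ the only eigenvalue of $C$ is $50/(m-1)\ne77$. By Proposition \ref{product}, the metric $g_A\times g_0$ has no homogeneous counterpart, and the proof of Theorem \ref{main} is complete.

\end{document}
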